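\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, amscd}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ur}{\mathcal U_{res}}
\newcommand{\PU}{\mathcal{PU}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}

\title{Principal Bundles with Prescribed Second Chern Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Carey, Crowley and Murray showed that reducing a projective unitary bundle
to the restricted unitary group amounts to realising a cohomology class as a
second Chern class, and that this is not always possible. We determine, for
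every $d$, the least integer $N(d)$ such that $N(d)$ times every class of
degree four on every $d$-dimensional complex is a second Chern class. More
generally we find all polynomials in such a class which are universally
Chern characters. The results are applied to reductions over finite
dimensional complexes and over their loop spaces.
\end{abstract}

\section{Introduction}

This paper measures exactly how far the second Chern class is from being
surjective. Let $N(d)$ be the least positive integer such that, for every CW
complex $X$ of dimension at most $d$ and every $h\in H^4(X,\Z)$, some complex
vector bundle over $X$ has second Chern class $N(d)h$. We compute $N(d)$ for
all $d$.

We first recall where the question comes from. Carey, Crowley and Murray
\cite{CCM} identified the Dixmier-Douady class of a principal $\Ur$ bundle
over $M$ with the second Chern class of a unitary bundle over $\Sigma M$.
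They concluded that a $\PU$ bundle reduces to $\Ur$ precisely when the
suspension of its Dixmier-Douady class is a second Chern class. They also
observed that, unlike first Chern classes, second Chern classes cannot be
prescribed at will.

Obstruction theory shows that some multiple of a class can be prescribed;
see for example \cite[Appendix B]{BK} and \cite{Le}. The best explicit general
bound we know in the literature comes from Buchstaber's study of the
Atiyah-Hirzebruch spectral sequence \cite{Buc}. It says that $N(d)$ divides
$$
B(d)=\prod_p p^{\lfloor (d-5)/(2p-2)\rfloor}\qquad (d\ge5).
$$
This is a stable result, which makes no use of the degree of $h$. The related
Steenrod problem, with the degree allowed to vary, is studied in \cite{Roz}.
In low dimensions one can do better with $E_8$ bundles, whose relation to
$K$-theory is examined in \cite{DMW}. No multiple works in all dimensions at
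once \cite{AH}.

Our main result is the following.

\begin{theorem}\label{main}
For a prime $p$ let $\nu_p(d)$ be the number of terms of the sequence
$$
p+3,\quad 3p+1,\quad p(p+3),\quad p(3p+1),\quad p^2(p+3),\quad p^2(3p+1),\quad\dots
$$
which do not exceed $(d+3)/2$. Then
$$
N(d)=\prod_p p^{\nu_p(d)}.
$$
The bundle realising $N(d)h$ can be taken to be special unitary. If $N$ times
the fundamental class is a second Chern class on the $d$-skeleton of
$K(\Z,4)$, then $N(d)$ divides $N$.
\end{theorem}

Thus $N(d)=1$ for $d\le6$, and the first six jumps are as follows.
$$
\begin{array}{c|cccccc}
d&7&9&11&13&17&25\\ \hline
N(d)&2&6&12&60&2520&55440\\
B(d)&2&12&24&720&60480&479001600
\end{array}
$$
The exponent of a fixed prime $p$ is $2\log_p d+O(1)$ in $N(d)$, whereas it is
linear in $d$ in $B(d)$. By the prime number theorem $\log N(d)\sim 2d/3$,
while $\log B(d)\sim\frac12 d\log d$.

The same proof gives all the integrality relations between the powers of $h$.
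Put $\Lambda_p(s)=\sum_{k\ge0}s^{p^k}/p^{2k}$, the $p$-typical part of the
dilogarithm.

\begin{theorem}\label{poly}
Let $n\ge2$ and let $\phi$ be a rational polynomial with $\phi(0)=0$. The
following conditions are equivalent.
\begin{enumerate}
\item For every CW complex $X$ of dimension at most $2n+1$ and every
$h\in H^4(X,\Z)$, the class $\phi(h)$ is the Chern character of a virtual
bundle.
\item This holds whenever $X$ is the $2n$-skeleton of a finite product of
copies of $\CP^\infty$.
\item For every prime $p$, the coefficient of $s^at^b$ in
$\phi\bigl(\Lambda_p(s)+\Lambda_p(t)/p\bigr)$ is $p$-integral whenever
$2a+(p+1)b\le n$.
\end{enumerate}
\end{theorem}

In Section 2 we translate both theorems into statements about the connective
$K$-homology of $K(\Z,4)$ modulo torsion. Section 3 describes a filtered ring
$S$ which is the candidate for this homology, and finds the numbers in
Theorem \ref{main} inside it. The difficulty is to show that the torsion in
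the homology of $K(\Z,4)$ produces no further denominators. For this we
realise $S$ by a commutative ring spectrum (Section 4) and map $K(\Z,4)$ to
its space of units (Section 5). The theorems are proved in Section 6. In
Section 7 we return to $\PU$ bundles and show that $N(d)$ is the exact
exponent for multiplicative reduction to $\Ur$ over loop spaces of
$d$-dimensional complexes. Section 8 treats exceptional groups and string
structures.

\section{Preliminary material on $K(\Z,4)$}

Let $Y$ be a model of $K(\Z,4)$ with finite skeleta $Y^{(k)}$ and
$Y^{(4)}=S^4$, and let $\iota$ be its fundamental class. The Pontryagin ring
$H_*(Y,\Q)$ is $\Q[x]$, where $x$ is the class of $S^4$. We have
$\langle\iota^k,x^k\rangle=k!$, so that
\begin{equation}\label{pair}
\langle\phi(\iota),e^{xy}\rangle=\phi(y)
\end{equation}
for a polynomial $\phi$ and a formal variable $y$. We write $KU$ and $ku$ for
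periodic and connective complex $K$-theory, and $v$ for the Bott element.

\subsection{A lattice of polynomials}

Let $R_n\subset\Q[x]$ be the image of $KU_0(Y^{(2n+1)})$ under the homological
Chern character. It is a lattice in the space of polynomials of degree at
most $n/2$. The spectrum $(KU/ku)\wedge Y^{(2n+1)}_+$ has no homotopy above
degree $2n-1$, so every element of $R_n$ comes from $ku_{2n}(Y)$.

\begin{lemma}\label{dual}
Let $n\ge2$. The Chern character of any element of $KU^0(Y^{(2n+1)})$ takes
integer values on $R_n$. Conversely, if $\phi(\iota)$ takes integer values on
$R_n$, then there is $\xi\in KU^0(Y^{(2n+2)})$ with $\ch\xi=\phi(\iota)$ in
degrees at most $2n$.
\end{lemma}

\begin{proof}
The first claim holds because the Chern character preserves the Kronecker
pairing. For the second, let $I$ be the image of $KU_0(Y^{(2n+1)})$ in
$KU_0(Y^{(2n+2)})$. The quotient by $I$ embeds in the reduced $K$-homology of
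a wedge of spheres, so it is free and $I$ is a direct summand. Hence the
functional $z\mapsto\langle\phi(\iota),\ch z\rangle$ on $I$ extends to an
integer valued functional on $KU_0(Y^{(2n+2)})$. By the universal coefficient
theorem the extension is given by a class $\xi$. Since $\ch I$ spans the even
rational homology in degrees at most $2n$, this class is as required.
\end{proof}

\begin{proposition}\label{div}
Let $n\ge2$ and let $d$ be $2n+1$ or $2n+2$. Then $N(d)$ is the largest integer
$N$ with $x/N\in R_n$. Moreover the last two assertions of Theorem \ref{main}
hold.
\end{proposition}

\begin{proof}
Let $N$ be this largest integer. On a skeleton of $Y$ first Chern classes
vanish, so $c_2=-\ch_2$. If $c_2(V)=N'\iota$ on $Y^{(2n+1)}$, then
$\langle\ch V,x/N\rangle=-N'/N$ is an integer.

Conversely $R_n=\Z\oplus(R_n\cap x\Q[x])$, and $x/N$ is indivisible in the
second summand. So there is a functional $R_n\to\Z$ with $1\mapsto0$ and
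$x\mapsto-N$. Lemma \ref{dual} gives a stable bundle over $Y^{(2n+2)}$ with
$c_1=0$ and $c_2=N\iota$ in $H^4(Y^{(2n+2)},\Z)=\Z$. Every class on a complex
of dimension at most $d$ is pulled back from this skeleton.
\end{proof}

\subsection{Classes coming from projective spaces}

Let $b_i\in KU_0(\CP^\infty)$ be the basis dual to the powers of $1-\mathcal O(1)$.
The class $b_i$ comes from $\CP^i$. Map $\CP^\infty\times\CP^\infty$ to $Y$ by
the product of the two generators of degree two, and let
$\beta_{ij}\in R_{i+j}$ be the Chern character of the image of
$b_i\times b_j$. Pairing with the powers of $\iota$ and using \eqref{pair}
gives
\begin{equation}\label{beta}
\sum_{i,j}\beta_{ij}s^it^j=\exp\bigl(x\log(1-s)\log(1-t)\bigr).
\end{equation}
Let $R'_n$ be the group spanned by the products
$\beta_{i_1j_1}\cdots\beta_{i_kj_k}$ with $\sum(i_l+j_l)\le n$. Such a product
comes from the $2n$-skeleton of $(\CP^\infty)^{2k}$. In particular
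$R'_n\subset R_n$.

\section{Two filtered $\delta$-rings}

We fix a prime $p$, which may be $2$, until the end of Section 5.

\subsection{Presentations}

We use $\delta$-rings over $\Z_p$, for which see \cite{Joy} and
\cite[Section 2]{BS}. Such a ring has a $\Z_p$-algebra endomorphism
$\psi(a)=a^p+p\delta(a)$. Each element $a$ has Witt components
$a_{(0)}=a,a_{(1)},\dots$, which are natural and satisfy
\begin{equation}\label{ghost}
\psi^k(a)=\sum_{i=0}^kp^i\,a_{(i)}^{\,p^{k-i}}.
\end{equation}
The free $\delta$-ring $\Z_p\{a\}$ is the polynomial ring on the $a_{(i)}$. The
standard formulae for Frobenius and for multiplication by $p$ on Witt vectors
read
\begin{equation}\label{witt}
\begin{split}
(\psi a)_{(k)}&=a_{(k)}^p+p\,a_{(k+1)}+p\,f_k(a_{(0)},\dots,a_{(k)}),\\
(pa)_{(k+1)}&=a_{(k)}^p+p\,a_{(k+1)}+p\,g_k(a_{(0)},\dots,a_{(k)}),
\end{split}
\end{equation}
where $k\ge0$ and $f_k$, $g_k$ are integral polynomials.

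Let $A$ be a free $\delta$-ring on generators of positive degree, finitely many
in each degree. We grade $A$ so that $\psi$ multiplies degrees by $p$, and
write $A_n$ for the part of degree \emph{at most} $n$. A \emph{presentation}
consists of such an $A$ and elements $b_l\in A_{m_l}$ with $m_l>0$, finitely
many for each value of $m_l$. Let $\bar b_l$ be the component of $b_l$ of
degree $m_l$. By \eqref{ghost}, $(b_l)_{(k)}$ lies in $A_{p^km_l}$ and has top
component $(\bar b_l)_{(k)}$. The presentation defines the $\delta$-ring
$$
T=A/\bigl((b_l)_{(k)}\bigr)_{l,k},
$$
filtered by the images $T_n$ of the $A_n$.

We call the presentation \emph{regular} if the Koszul complex of $A$ on the
elements $(\bar b_l)_{(k)}$ has no homology in positive degrees. That complex
is the associated graded of the Koszul complex on the $(b_l)_{(k)}$. So in the
regular case the latter is a resolution of $T$, and
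$\gr T=A/((\bar b_l)_{(k)})$.

We shall twice use the following remark. Suppose some homogeneous elements of
$A$ reduce modulo $p$ to the $p$-th powers of distinct polynomial generators.
Then their Koszul complex has no higher homology, and the quotient of $A$ by
them is free over $\Z_p$. Indeed, in each degree we have a finite complex of
finite free $\Z_p$-modules which has no higher homology modulo $p$.

\subsection{The ring $S$}

Let $S$ have generators $u$ and $w$ of degrees $2$ and $p+1$, and relations
$$
pw-u\quad\text{of degree }p+1,\qquad \psi u-w\quad\text{of degree }2p.
$$
Write $u_{2k}=u_{(k)}$ and $u_{2k+1}=w_{(k)}$. The degree $e_j$ of $u_j$ is
given by $e_0=2$, $e_1=p+1$ and $e_{j+2}=pe_j$. A monomial in the $u_j$ is
\emph{reduced} if all its exponents are less than $p$.

\begin{lemma}\label{S}
This presentation is regular, and $\gr S=\Gamma/(pu_1)$, where $\Gamma$ is a
domain having the reduced monomials as a $\Z_p$-basis and
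$\Gamma/p=\mathbb F_p[u_0,u_1,\dots]/(u_j^p)$. The ring $S$ embeds in $\Q_p[x]$,
with $u=x$, $w=x/p$ and $\psi(x)=x/p$.
\end{lemma}

\begin{proof}
Put $r_{2k+1}=(pw-u)_{(k)}$ and $r_{2k+2}=(\psi u-w)_{(k)}$. By \eqref{witt}
their top components are $\bar r_1=pu_1$ and
\begin{equation}\label{rbar}
\bar r_j=u_{j-2}^p+pu_j+p\cdot(\text{a polynomial in }u_0,\dots,u_{j-2})
\qquad(j\ge2).
\end{equation}
Let $\Gamma=A/(\bar r_2,\bar r_3,\dots)$. By the remark above, the Koszul
complex on these elements resolves $\Gamma$, and $\Gamma$ is free on the
reduced monomials. By \eqref{rbar}, $\Gamma[1/p]=\Q_p[u_0,u_1]$. So $\Gamma$ is
a domain and $\bar r_1$ is not a zero divisor in it. This proves the first
assertion.

The $k$-th Witt component of a difference is the difference of the $k$-th
components plus a polynomial in the earlier ones. Together with \eqref{witt}
this gives
$$
r_j\equiv-u_{j-1}+(\text{a polynomial in }u_0,\dots,u_{j-2})\pmod p .
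$$
Hence the $r_j$ form a regular sequence modulo $p$. Their Koszul complex is a
$\Z_p$-free resolution of $S$, so $\Tor_1^{\Z_p}(S,\mathbb F_p)=0$ and $S$
embeds in $S[1/p]$. Finally $A[1/p]$ is the polynomial ring on the $\psi^ku$ and
$\psi^kw$, and the relations become $p\psi^kw=\psi^ku$ and
$\psi^{k+1}u=\psi^kw$. Thus $S[1/p]=\Q_p[u]$.
\end{proof}

For $j\ge1$ put $n_j=e_j+e_{j-1}-2$. These numbers increase with $j$, and
\begin{equation}\label{nj}
n_{2a+1}=p^a(p+3)-2,\qquad n_{2a+2}=p^a(3p+1)-2 .
\end{equation}

\begin{proposition}\label{threshold}
For $j\ge1$, the element $x/p^j$ lies in $S_n$ if and only if $n\ge n_j$.
\end{proposition}

\begin{proof}
Put $y_j=u_{j-1}/p\in\Q_p[x]$. The equations $u=pw$ and $w=\psi u$ say that
$u_{j-1}=\bar r_j$ in $S$. Hence $y_1=u_1$, and \eqref{rbar} gives
$$
y_j\equiv u_{j-2}^{\,p-1}\,y_{j-1}\pmod{S_{e_j}}\qquad(j\ge2).
$$
Now $n_1=e_1$, and $n_j=n_{j-1}+(p-1)e_{j-2}>e_j$ for $j\ge2$. By induction
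$y_j$ lies in $S_{n_j}$, and its class in $S_{n_j}/S_{n_j-1}$ is
$$
u_1\cdot(u_0u_1\cdots u_{j-2})^{p-1}.
$$
This is not zero in $\Gamma/(pu_1)$, because $\Gamma$ is a domain and the second
factor is a reduced monomial.

It remains to show that $x/p^j\equiv y_j$ modulo $S_{n_j-1}$. Write
$j-1=2k+\epsilon$ with $\epsilon\in\{0,1\}$. Dividing \eqref{ghost} for
$a=u_\epsilon$ by $p^{k+1}$ gives
$$
\frac x{p^j}=\sum_{l=0}^k\frac{u_{j-1-2l}^{\,p^l}}{p^{l+1}} .
$$
The term $l=0$ is $y_j$. For $l\ge1$ put $i=j-1-2l$. Since $p^l\ge l+1$, the
corresponding term is $u_i^{p^l-l-1}y_{i+1}^{l+1}$, an element of $S$ of
filtration at most
$$
p^le_i+(l+1)(e_{i+1}-2)\le e_{j-1}+e_j-4<n_j .\qedhere
$$
\end{proof}

\begin{note}
The first nonlinear case is the identity $x/p^2=u_2+u_0^{p-1}u_1$, where
$u_2=x/p^2-x^p/p$. It accounts for the term $3p+1$ in Theorem \ref{main}.
\end{note}

\subsection{The ring $F$}

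The augmentation ideal of $S$ is $p$-divisible, so $p$-adic completion loses all
information about $S$. We need a second ring which does not have this defect.

Let $F$ have generators $z_i$ of degree $p^i+1$ and relations
$\psi z_i-z_{i+1}$ of degree $p^{i+1}+p$, for $i\ge0$. The top components
$(\psi z_i)_{(k)}$ reduce modulo $p$ to $(z_i)_{(k)}^p$. So the presentation is
regular and $\gr F$ is free over $\Z_p$. It follows that $F$ is free and that
each $F_n$ is a direct summand of the $p$-adic completion $\hat F$.

We have $n_i\le p^i+1$ for all $i\ge1$. This is immediate for $i=1,2$, and it
follows in general from $n_{i+2}=pn_i+2p-2$. By Proposition \ref{threshold}
there is therefore a map of filtered $\delta$-rings
$$
\chi\colon F\to S,\qquad \chi(z_i)=x/p^i .
$$

\section{Realising the rings by spectra}

Commutative ring spectra are understood in the $E_\infty$ sense \cite{Lur}. Let
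$K$ be the $p$-completion of $KU$. We use McClure's theorem
\cite[Chapter IX]{BMMS} in the following form \cite{Hop}. The ring $\pi_0$ of a
$p$-complete commutative $K$-algebra is naturally a $\delta$-ring. The
$p$-completion of $K\wedge B\Sigma_{i+}$ is a finite sum of copies of $K$. The
sum over $i$ of the groups $\pi_0$ of these modules is $\Z_p\{a\}$, and the
$i$-th summand is the part of degree $i$ when $a$ has degree one.

The construction below is a filtered version of Hopkins' method of building
$K(1)$-local ring spectra from generators and relations \cite{Hop}.

\begin{proposition}\label{real}
Let $T$ be given by a regular presentation. There are maps of commutative ring
spectra $ku\to E(T)\to\hat E(T)$ with the following properties.
\begin{enumerate}
\item $\pi_*E(T)$ is the subring $\bigoplus_{n\ge0}T_nv^n$ of $T[v]$.
\item $\hat E(T)$ is a $p$-complete commutative $K$-algebra. If $T$ is free over
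$\Z_p$, then $\pi_*\hat E(T)=\hat T[v^{\pm1}]$, the map from $\pi_*E(T)$ is the
inclusion, and $\psi$ on $\pi_0\hat E(T)$ extends $\psi$ on $T$.
\item A map $T\to T'$ of two such filtered $\delta$-rings is induced by a map
$E(T)\to E(T')$ of commutative ring spectra.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the $\infty$-category of sequences $M_0\to M_1\to\cdots$ of
$p$-complete $K$-modules, with the Day convolution product. Let $\mathbf 1(m)$
be the sequence which is $0$ before stage $m$ and $K$ from then on. The unit is
$\mathbf 1=\mathbf 1(0)$.

Let $\mathbb A$ be the free commutative algebra on a sum of objects
$\mathbf 1(m)$, one for each generator of $A$, where $m$ is its degree. By
McClure's theorem $\mathbb A_n$ is a finite sum of copies of $K$ with
$\pi_0\mathbb A_n=A_n$. Define $\mathbb B$ and $B$ in the same way, with one
generator of degree $m_l$ for each relation. The elements $b_l$ determine a map
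$\mathbb B\to\mathbb A$. Any map between such free algebras induces a map of
$\delta$-rings on $\pi_0$. This is seen by passing to the completed colimits of
the sequences, since a free $\delta$-ring embeds in its completion. Put
$$
\mathbb T=\mathbb A\otimes_{\mathbb B}\mathbf 1,
$$
where $\mathbb B\to\mathbf 1$ sends the generators to zero.

The module $\mathbb T_n$ is the realisation of the $n$-th stage of the bar
construction. Its terms are finite sums of copies of $K$, and their groups
$\pi_0$ form the complex $(A\otimes B^{\otimes\bullet})_n$. Filter this complex
by degree. The associated graded computes $\Tor^B(A,\Z_p)$ in internal degrees
at most $n$, with $B$ acting through the $\bar b_l$. This is the Koszul homology
in the definition of regularity. So the complex has homology $T_n$,
concentrated in degree zero. The spectral sequence of the realisation therefore
gives $\pi_*\mathbb T_n=T_n[v^{\pm1}]$. No further completion is needed, as $T_n$
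is finitely generated over $\Z_p$.

Let $\hat E(T)$ be the $p$-completed colimit of the $\mathbb T_n$. To define
$E(T)$, let $J$ be the set of pairs $(n,m)$ with $0\le n\le m$, ordered by
$(n,m)\le(n',m')$ if $n\le n'$ and $m\ge m'$. Addition makes $J$ symmetric
monoidal. The Whitehead tower is lax symmetric monoidal, and hence so is the
functor $(n,m)\mapsto\tau_{\ge2m}\mathbb T_n$ on $J$. Its colimit $E(T)$ is
therefore a commutative ring spectrum. It receives a map from
$\tau_{\ge0}\mathbb T_0=\tau_{\ge0}K$ and it maps to $\hat E(T)$.

The zigzag $(0,0)\leftarrow(0,1)\to(1,1)\leftarrow(1,2)\to\cdots$ is cofinal in
$J$, because the part of it above any given element is a nonempty connected
finite zigzag. So $\pi_{2m}E(T)$ and $\pi_{2m+1}E(T)$ are the cokernel and the
kernel of the map
$$
\bigoplus_{n<m}T_nv^m\longrightarrow\bigoplus_{n\le m}T_nv^m
$$
given by the identity minus the inclusions $T_n\subset T_{n+1}$. These groups
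are $T_mv^m$ and $0$. This proves (1). Statement (2) follows, the claim about
$\psi$ holding because $A\to\pi_0\hat E(T)$ is a map of $\delta$-rings.

For (3), lift the images of the generators of $A$ to elements of $A'$ of the
same filtration. This gives maps $\mathbb A\to\mathbb A'\to\mathbb T'$. The
composite sends each $b_l$ to zero in $\pi_0\mathbb T'_{m_l}=T'_{m_l}$. As
$\mathbb B$ is free, the composite extends over the pushout $\mathbb T$.
\end{proof}

\section{The spectrum of units}

\subsection{Two logarithms}

Let $g(T)=\tau_{\ge4}\,gl_1E(T)$ be the $3$-connected cover of the spectrum of
units. Its nonzero homotopy groups are $\pi_{2n}g(T)=T_n$ for $n\ge2$, where we
suppress $v^n$. A map from any spectrum to a rational spectrum is determined by
its effect on homotopy groups. Hence a map of spectra $f\colon X\to g(T)$ has a
rationalisation
$$
\log f\in\prod_{n\ge2}H^{2n}(X,T_n\otimes\Q).
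$$
If $X$ is the suspension spectrum of a connected space, then $f$ defines a unit
in the $E(T)$-cohomology of that space, and $\log f$ is the usual logarithm of
its rational image \cite[Section 2]{Rez}.

For a $p$-complete commutative $K$-algebra $\hat E$, Rezk
\cite[Theorem 1.9]{Rez} gives a map of spectra $\ell\colon gl_1\hat E\to\hat E$
such that $\ell(1+\epsilon)=\epsilon-\delta(\epsilon)$ when $\epsilon$ is a class
of square zero on a finite complex. The operation $\psi$ is multiplicative and
acts by $p^n$ on $\tilde K^0(S^{2n})$. So for $\hat E=\hat E(F)$ and $n\ge1$,
\begin{equation}\label{ell}
\ell=1-p^{n-1}\psi\quad\text{on }\pi_{2n}=\hat F .
\end{equation}
For $n\ge2$ this is an automorphism of $\hat F$. The use of $\ell$ to construct
maps into a spectrum of units goes back to \cite{AHR}.

\subsection{A map from complex cobordism}

In this subsection $X=\Sigma^4MU$, and $\eta\in H^4(X,\Z)$ is the Thom class.
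The spectrum $X$ has only even cells, finitely many in each dimension. Consider
any cohomology theory whose coefficients are even and torsion free. Its
Atiyah-Hirzebruch spectral sequence for $X$ collapses, so every integral class
is the leading term of a class in the theory. Also the first nonzero component
of the rationalisation of any class is integral.

Let $\theta$ be the operator which multiplies $H^{2n}(X)$ by $p^{n-1}$. The next
lemma is an analogue of Dwork's integrality criterion.

\begin{lemma}\label{dwork}
Let $\omega\in\prod_{n\ge2}H^{2n}(X,F_n\otimes\Q)$. If $(1-\theta\psi)\omega$ is
the Chern character of a class in $\hat E(F)^0(X)$, then $\omega=\log f$ for some
$f\colon X\to g(F)$.
\end{lemma}

\begin{proof}
By \eqref{ell}, every class of the form $\log f$ satisfies the hypothesis. Let
$\omega_n$ be the first nonzero component of $\omega$. Then
$(1-p^{n-1}\psi)\omega_n$ has coefficients in $\hat F$, and hence so does
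$\omega_n$. As $F_n$ is a direct summand of $\hat F$, we get
$\omega_n\in H^{2n}(X,F_n)$. Choose $f_n\colon X\to g(F)$, trivial on the
$(2n-1)$-skeleton, such that $\log f_n$ has leading term $\omega_n$. Now repeat
the argument with $\omega-\log f_n$. The sum of the $f_n$ is finite on each
skeleton, and it defines $f$.
\end{proof}

\begin{proposition}\label{kappa}
There is a map $\kappa\colon\Sigma^4MU\to g(S)$ with $\log\kappa=x\eta$.
\end{proposition}

\begin{proof}
Let $L\subset\prod_nH^{2n}(X,\Q_p)$ be the group of Chern characters of
elements of $K^0(X)$, and put
$$
D_n=\prod_{r\ge0}p^{-\lfloor r/(p-1)\rfloor}H^{2n+2r}(X,\Z_p).
$$
Adams' integrality theorem \cite{Ada} says that a $K$-theory class trivial on
the $(2n-1)$-skeleton has Chern character in $D_n$. So every class in
$H^{2n}(X,\Z_p)$ is the leading term of an element of $L\cap D_n$. Using this to
remove the first $p-1$ components of an element of $D_n$ one at a time, we find
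$$
D_n\subset L+p^{-1}D_{n+p-1}.
$$
Applying this inclusion $n-1$ times gives, for $n\ge2$,
$$
\theta(p^{-1}D_n)\subset p^{n-2}D_n\subset L+p^{-1}D_{p(n-1)+1}.
$$
Since $\eta\in D_2$, we can choose successively
$\sigma_i\in p^{-1}D_{p^{i+1}+1}$, for $i\ge0$, with
$$
\eta-\sigma_0\in L,\qquad\theta\sigma_{i-1}-\sigma_i\in L\quad(i\ge1).
$$

Put $\rho_i=z_i-pz_{i+1}\in F_{p^{i+1}+1}$. Then $\psi\rho_i=\rho_{i+1}$ and
$\chi(\rho_i)=0$. The class
$$
\omega=\eta z_0-\sum_{i\ge0}\sigma_i\rho_i
$$
lies in $\prod_nH^{2n}(X,F_n\otimes\Q)$, because $\sigma_i$ has no components
below degree $2(p^{i+1}+1)$. As $\theta\eta=p\eta$, we have
$$
(1-\theta\psi)\omega=(\eta-\sigma_0)\rho_0+
\sum_{i\ge1}(\theta\sigma_{i-1}-\sigma_i)\rho_i .
$$
Each term is the Chern character of a class in $\hat E(F)^0(X)$, and the sum is
finite on each skeleton. By Lemma \ref{dwork}, $\omega=\log f$ for some $f$.
Let $\kappa$ be the composite of $f$ with the map $g(F)\to g(S)$ supplied by
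Proposition \ref{real}(3). Then $\log\kappa=\chi(\omega)=x\eta$.
\end{proof}

\subsection{Passing to $K(\Z,4)$}

Let $BP\langle2\rangle$ be the truncated Brown-Peterson spectrum, with
coefficients $\Z_{(p)}[v_1,v_2]$. We need two theorems of Wilson \cite{Wil}. For
$m>0$, the $\Z_{(p)}$-homology of $\Omega^\infty\Sigma^{2m}BP$ is free and
concentrated in even degrees. For $0<m\le p^2+p+1$, the map
$$
\Omega^\infty\Sigma^{2m}BP\to\Omega^\infty\Sigma^{2m}BP\langle2\rangle
$$
has a section. The idea of studying Eilenberg-MacLane spaces through these
spaces is taken from \cite{RWY}.

\begin{proposition}\label{unit}
There is a class $U\in E(S)^0(Y)$ whose rational image is $\exp(v^2x\,\iota)$.
\end{proposition}

\begin{proof}
Choose a homotopy making the following square commute.
$$
\begin{CD}
\Sigma^{2p^2+2p+2}BP\langle2\rangle @>{v_1}>> \Sigma^{2p^2+4}BP\langle2\rangle\\
@V{v_2}VV @VV{v_2}V\\
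\Sigma^{2p+4}BP\langle2\rangle @>{v_1}>> \Sigma^{6}BP\langle2\rangle
\end{CD}
$$
Its total cofibre is $\Sigma^6H\Z_{(p)}$, so its total fibre is
$\Sigma^4H\Z_{(p)}$. Applying $\Omega^\infty$ gives a square of spaces with top
row $W_0\to W_1$, bottom row $W_2\to W_3$ and total fibre $K(\Z_{(p)},4)$. By
Wilson's theorems all four spaces have free homology concentrated in even
degrees.

Let $P$ be the homotopy pushout of $W_1\leftarrow W_0\to W_2$, and let $C$ be
the cofibre of $\Sigma^\infty P\to\Sigma^\infty W_3$. Then $\Sigma^{-2}C$ is the
total fibre of the square of suspension spectra. The counit of the adjunction
between $\Sigma^\infty$ and $\Omega^\infty$ gives a class
$\gamma\in H^6(C,\Z_{(p)})$, which restricts to the fundamental class $\gamma_3$
of $W_3$. By naturality of the counit, the composite
\begin{equation}\label{tot}
\Sigma^\infty Y\longrightarrow\Sigma^\infty K(\Z_{(p)},4)\longrightarrow
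\Sigma^{-2}C
\end{equation}
pulls $\gamma$ back to $\iota$.

Put $G=\Sigma^2g(S)$, and use reduced cohomology. The spectrum $G$ is $p$-local,
with even torsion free homotopy. So each $G^*(W_i)$ is concentrated in even
degrees and embeds in $G_\Q^*(W_i)$. The map $\kappa$ extends over
$\Sigma^4MU_{(p)}$ and restricts to the summand $\Sigma^4BP$. Composing with
Wilson's section gives $f_3\in G^0(W_3)$ with $\log f_3=x\gamma_3$.

The spaces $W_1$ and $W_2$ are $7$-connected, so $\gamma_3$ vanishes on them.
Therefore $f_3$ vanishes on them too. Since $G^{-1}(W_0)=0$, the Mayer-Vietoris
sequence shows that $f_3$ vanishes on $P$. Hence $f_3$ extends to a class
$f\in G^0(C)$.

The top map of the square is rationally a split injection, so
$G_\Q^*(W_1)\to G_\Q^*(W_0)$ is onto. By Mayer-Vietoris again,
$G_\Q^{-1}(P)=0$. Thus $G_\Q^0(C)\to G_\Q^0(W_3)$ is injective, and
$\log f=x\gamma$. Pulling $f$ back along \eqref{tot} gives a unit
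$U\in E(S)^0(Y)$ whose logarithm is $v^2x\,\iota$.
\end{proof}

\section{Equality of the lattices}

We can now compute the connective $K$-homology of $K(\Z,4)$ modulo torsion.

\begin{theorem}\label{lattice}
For all $n$ we have $R_n=R'_n$. For every prime $p$ we have
$R_n\otimes\Z_p=S_n$ inside $\Q_p[x]$.
\end{theorem}

\begin{proof}
Since $R'_n\subset R_n$, it is enough to prove that $R_n\subset S_n$ and
$S_n\subset R'_n\otimes\Z_p$ for every $p$.

The class $U$ gives a map of $ku$-modules $ku\wedge Y_+\to E(S)$. Let
$z\in ku_{2n}(Y)$ have Chern character $\sum_ka_kx^k$. The image of $z$ in
$\pi_{2n}E(S)=S_nv^n$ may be computed rationally, since $S$ is torsion free. It
is
$$
\sum_ka_kv^{n-2k}\,\frac{(v^2x)^k}{k!}\,\langle\iota^k,x^k\rangle
=v^n\sum_ka_kx^k .
$$
So $\ch z\in S_n$, and $R_n\subset S_n$.

For the other inclusion, factor the series \eqref{beta} uniquely as
$$
\prod_{(i,j)\ne(0,0)}(1-c_{ij}s^it^j)^{-1}.
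$$
By induction on $i+j$ we have $c_{ij}\in R'_{i+j}$. Let $q$ be $1$ or $p$. Take
logarithms, compare the coefficients of $(s^qt)^{p^k}$, and multiply by $p^k$.
This gives
$$
\frac{x}{q\,p^k}=\sum_{l=0}^kp^l\,c_{qp^l,p^l}^{\;p^{k-l}} .
$$
These are the equations \eqref{ghost} for the element $x/q$ of $S$. Hence
$u_{2l}=c_{p^l,p^l}$ and $u_{2l+1}=c_{p^{l+1},p^l}$, so that $u_j\in R'_{e_j}$.
As $S_n$ is spanned by the monomials in the $u_j$ of degree at most $n$, the
inclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $d\ge5$ and $n=\lfloor(d-1)/2\rfloor$. By Proposition \ref{div}, Theorem
\ref{lattice} and Proposition \ref{threshold}, $p^j$ divides $N(d)$ if and only
if $n_j\le n$. This inequality is equivalent to $n_j+2\le(d+3)/2$. By \eqref{nj}
the numbers $n_j+2$ are the terms of the sequence in the theorem. The remaining
assertions are part of Proposition \ref{div}. The case $d\le4$ follows from
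$N(5)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
By Lemma \ref{dual} and cellular approximation, (1) holds if and only if
$\phi(\iota)$ is integral on $R_n$. Clearly (1) implies (2). Condition (2) makes
$\phi(\iota)$ integral on $R'_n$, which equals $R_n$, so it implies (1).

For (3), let $\mathrm{AH}(z)=\exp(\sum_kz^{p^k}/p^k)\in\Z_p[[z]]$ be the
Artin-Hasse exponential. Equation \eqref{ghost} gives
$$
\exp\bigl(x\Lambda_p(s)+x\Lambda_p(t)/p\bigr)=
\prod_{l\ge0}\mathrm{AH}(u_{2l}s^{p^l})\,\mathrm{AH}(u_{2l+1}t^{p^l}).
$$
So the coefficient $\mu_{ab}$ of $s^at^b$ lies in $S_{2a+(p+1)b}$. Its class in
$(\gr S)/p=\mathbb F_p[u_0,u_1,\dots]/(u_j^p)$ is a unit times the reduced
monomial whose exponents are the base $p$ digits of $a$ and $b$. By Nakayama's
lemma the $\mu_{ab}$ with $2a+(p+1)b\le n$ span $S_n=R_n\otimes\Z_p$. By
\eqref{pair}, $\langle\phi(\iota),\mu_{ab}\rangle$ is the coefficient appearing
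in (3).
\end{proof}

\section{Reducing the structure group to $\Ur$}

We use the following results of \cite[Sections 10 and 11]{CCM}. There are
equivalences $B\PU\simeq K(\Z,3)$ and $B\Ur\simeq\Omega BU(\infty)$. Under them
the universal Dixmier-Douady class of $\Ur$ is $t(c_2)$, where
$t\colon H^4(M,\Z)\to H^3(\Omega M,\Z)$ is the transgression. For a $\PU$ bundle
$Q$ with Dixmier-Douady class $D(Q)$, let $Q^N$ be the bundle with class
$N\,D(Q)$.

Let $M$ be a connected based complex and $h\in H^4(M,\Z)$. Write $Q_h$ for the
$\PU$ bundle over $\Omega M$ with class $t(h)$. These are the bundles which
occur in the theory of string structures. We call a reduction to $\Ur$ of a
$\PU$ bundle over $\Omega M$ \emph{multiplicative} if its classifying map is
homotopic to the loop of a map $M\to BU(\infty)$.

\begin{theorem}\label{reduce}
Let $M$ be a connected CW complex of dimension at most $d$.
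\begin{enumerate}
\item For every $h\in H^4(M,\Z)$, the bundle $Q_h^{N(d)}$ over $\Omega M$ has a
multiplicative reduction to $\Ur$. If $M=Y^{(d)}$, then $Q_\iota^N$ has a
multiplicative reduction only if $N(d)$ divides $N$.
\item For every $\PU$ bundle $Q$ over $M$, the bundle $Q^{N(d+1)}$ reduces to
$\Ur$.
\end{enumerate}
\end{theorem}

\begin{proof}
The loop of the classifying map of a stable bundle $V$ over $M$ classifies a
$\Ur$ bundle with Dixmier-Douady class $t(c_2(V))$. So $Q_h^N$ has a
multiplicative reduction exactly when $t(c_2(V))=t(Nh)$ for some $V$. The map
$t$ is injective when $M$ is $3$-connected, so (1) follows from Theorem
\ref{main}.

For (2), apply (1) to $\Sigma M$ and the suspension of $D(Q)$, and restrict
along $M\to\Omega\Sigma M$.
\end{proof}

\begin{note}
The base in (1) is usually infinite dimensional, so bounds in terms of the
dimension of the base do not apply to it. Optimality is asserted only among
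multiplicative reductions. We do not claim that the exponent in (2) is optimal,
since it uses Theorem \ref{main} only for suspensions.
\end{note}

\section{Connections with other viewpoints}

\subsection{Exceptional groups}

The first nonzero homotopy groups above degree three of the stable spin group
and of the simply connected groups $E_6$, $E_7$ and $E_8$ lie in degrees $7$,
$9$, $11$ and $15$. So every class in $H^4(X,\Z)$ is the basic characteristic
class of a bundle with that structure group when $\dim X$ is at most $8$, $10$,
$12$ and $16$ respectively. The vector representation and the representations of
dimensions $27$, $56$ and $248$ have Dynkin indices $2$, $6$, $12$ and $60$.

These are exactly $N(8)$, $N(10)$, $N(12)$ and $N(16)$. The classical
construction thus gives an independent check of our upper bound for $d\le16$.
Theorem \ref{main} shows that it cannot be improved in that range, and continues
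the sequence to all dimensions.

\subsection{String structures}

One may also ask for the least $N_{spin}(d)$ such that $N_{spin}(d)h$ is always
the class $\frac12p_1$ of a spin bundle. The real bundle underlying a special
unitary bundle has $\frac12p_1=-c_2$, and the complexification of a spin bundle
has $c_2=-p_1$. Hence $N_{spin}(d)$ is $N(d)$ or $N(d)/2$. Theorem \ref{main}
therefore determines its odd part. We leave the remaining factor of two open.

\end{document}
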